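\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Gb}{{\overline G}}
\newcommand{\one}{\mathbf{1}}

\title{\large\bf A short proof of the Laplacian inequality\\ for the second power of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of order $n\ge2$, with Laplacian $L(G)$, algebraic connectivity $\lambda_2(G)$ and second power $G^2$. Afshari proved that $nL(G)-L(G^2)$ is positive semidefinite, and deduced that
\begin{itemize}
  \item $n\,\lambda_2(G)\ge\lambda_2(G^2)$,
  \item $\lambda_2(G)\ge 1-\frac{|D_G|}{n}$,
  \item $\lambda_2(G)+\lambda_2(\Gb)\ge1$,
\end{itemize}
where $D_G$ consists of the vertices whose eccentricity exceeds $2$. We give a short proof of this theorem that needs no induction and no decomposition of the graph. It passes from vectors on the vertices to flows on the edges, and then adds two eigenvalue equations.
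\end{abstract}

\noindent{\em 2020 {\rm AMS} Classification}: 05C50, 15A18

\bigskip

Throughout, $G$ is a simple graph on $V=\{1,\ldots,n\}$, with edge set $E$ and complement $\Gb$, and $N_r$ is the neighborhood of the vertex $r$. Vertices in different components are at distance $\infty$. We write $\pi(G)$ for the set of unordered pairs of vertices at distance exactly $2$. The \textit{second power} $G^2$ is the graph on $V$ with edge set $E\cup\pi(G)$. The \textit{eccentricity} of a vertex is its largest distance to a vertex of $G$, and $D_G$ is the set of vertices for which this value is at least $3$ (possibly $\infty$).

The \textit{Laplacian} $L(G)$ is the symmetric matrix with quadratic form
\[
  z^TL(G)z=\sum_{\{r,s\}\in E}(z_r-z_s)^2 .
\]
Let $\lambda_2(G)$, the \textit{algebraic connectivity}, and $\lambda'_2(G)$ be the second smallest eigenvalues of $L(G)$ and of $L(G)+\frac1nL(\overline{G^2})$, respectively. Both matrices are positive semidefinite and annihilate the all-one vector $\one$. So each of these eigenvalues is the minimum of the corresponding quadratic form over the unit vectors $z\perp\one$.

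\begin{thm}[Afshari \cite{af}]\label{main}
Every graph $G$ on $n\ge2$ vertices satisfies the following.
\begin{enumerate}[\rm (i)]
  \item $\lambda'_2(G)\ge1$. Equivalently,
  \[
    n\,z^TL(G)z\ge z^TL(G^2)z\qquad\text{for all } z\in\mathbb R^n .
  \]
  \item $n\,\lambda_2(G)\ge\lambda_2(G^2)$.
  \item $\lambda_2(G)\ge1-\frac{|D_G|}{n}$.
  \item $\lambda_2(G)+\lambda_2(\Gb)\ge1$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (iv) is the Laplacian spread conjecture of \cite{yl,zsh}, first settled by Einollahzadeh and Karkhaneei \cite{ek}. Part (i) was proved in \cite{af}, and again by Li and Ji \cite{lj}. Both proofs of (i) begin with an estimate that covers the graphs with no dominating edge. They then split the remaining graphs along such an edge, treat one piece by a computation with three vertex classes and the Cauchy--Schwarz inequality, and treat the other by induction. None of these steps is needed below. The deductions of (ii)--(iv) from (i) follow \cite{af} and are included for completeness.

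Our proof of (i) draws on standard ideas. Quadratic forms are compared by routing along paths in \cite{ds}, and the largest eigenvalue of a matrix built from the paths is used for this purpose in \cite{ka} and, with signs, in \cite{gm}. Reading an eigenvalue equation at an extreme entry is familiar from bounds on the largest Laplacian eigenvalue, such as \cite{das}. What we add is that for paths of length two, \emph{any} choice of one path per pair gives the sharp constant.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
For every $S\subseteq V$ and $z\in\mathbb R^n$,
\begin{equation}\label{var}
  \sum_{\{r,s\}\subseteq S}(z_r-z_s)^2=|S|\sum_{r\in S}z_r^2-\Big(\sum_{r\in S}z_r\Big)^2 .
\end{equation}
Taking $S=V$ shows that each unit vector $z\perp\one$ satisfies
\begin{equation}\label{comp}
  z^TL(G^2)z+z^TL(\overline{G^2})z=n .
\end{equation}
Hence $\lambda_2'(G)\ge1$ holds exactly when $n\,z^TL(G)z\ge z^TL(G^2)z$ for all such $z$. This inequality is unaffected by scaling $z$ or adding a multiple of $\one$ to it, so the two forms of (i) are equivalent.

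\smallskip
(i)$\Rightarrow$(ii):
Minimize over the unit vectors $z\perp\one$.

\smallskip
(ii)$\Rightarrow$(iii):
Every edge of $\overline{G^2}$ lies inside $D_G$. By \eqref{var}, $z^TL(\overline{G^2})z\le|D_G|$ for every unit vector $z$. Now \eqref{comp} gives $\lambda_2(G^2)\ge n-|D_G|$, and (ii) applies.

\smallskip
(iii)$\Rightarrow$(iv):
Let $r\in D_G$, and let $s$ be at distance at least $3$ from $r$ in $G$. In $\Gb$, the vertices $r$ and $s$ are adjacent and every other vertex is adjacent to one of them, so $r\notin D_{\Gb}$. Thus $|D_G|+|D_{\Gb}|\le n$, and (iv) is obtained by adding (iii) for $G$ and for $\Gb$.

\medskip
(i):
We must show that
\begin{equation}\label{goal}
  \sum_{\{r,t\}\in\pi(G)}(z_r-z_t)^2\le(n-1)\sum_{\{r,s\}\in E}(z_r-z_s)^2 ,
\end{equation}
and we may assume that $\pi(G)\ne\emptyset$. For each $\{r,t\}\in\pi(G)$ fix one common neighbor $s$, and call the path $(r,s,t)$ and its reverse $(t,s,r)$ \textit{selected}.

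A \textit{flow} $f$ assigns real numbers $f_{rs}=-f_{sr}$ to the two directions of each edge $\{r,s\}$. For $r,s,t\in V$, put $f_{rst}=f_{rs}+f_{st}$ if $(r,s,t)$ is selected, and $f_{rst}=0$ otherwise. Then $f_{tsr}=-f_{rst}$. Define
\[
  P(f)=\sum_{r<t}\,\sum_{s}f_{rst}^2,\qquad Q(f)=\sum_{\{r,s\}\in E}f_{rs}^2 .
\]
For the flow $f_{rs}=z_r-z_s$, these are the two sums in \eqref{goal}. So it suffices to prove that the maximum $\theta$ of $P/Q$ over all nonzero flows is at most $n-1$.

We may assume that $\theta>0$. Let $f$ attain the maximum, so that the partial derivatives of $P-\theta Q$ vanish at $f$. A selected path that traverses an edge from $r$ to $s$ has the form $(w,r,s)$ or $(r,s,w)$. Differentiating with respect to $f_{rs}$ therefore gives
\begin{equation}\label{eig}
  \theta f_{rs}=\sum_{w\in V}\big(f_{wrs}+f_{rsw}\big)\qquad\text{whenever }\{r,s\}\in E .
\end{equation}
Choose a triple $(i,j,k)$ for which $\delta=f_{ijk}$ is largest. Since $P(f)>0$ and reversal changes the sign, $\delta>0$. In particular, $(i,j,k)$ is selected. Adding \eqref{eig} for $(i,j)$ and for $(j,k)$, we obtain
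\begin{equation}\label{sum}
  \theta\delta=\sum_{w\in V}\Big[\big(f_{wij}+f_{jkw}\big)+\big(f_{ijw}+f_{wjk}\big)\Big].
\end{equation}
The summand for $w=j$ is zero. Every other summand is at most $\delta$:
\begin{itemize}
  \item If $w\notin N_j$, then $f_{ijw}=f_{wjk}=0$. Only one path between $w$ and $j$ can be selected, and $i\ne k$, so at most one of $f_{wij}$ and $f_{jkw}$ is nonzero. That term is at most $\delta$.
  \item If $w\in N_j$, then $f_{wij}=f_{jkw}=0$, because the ends of a selected path are nonadjacent. If $(i,j,w)$ and $(w,j,k)$ are both selected, the summand is
  \[
    f_{ij}+f_{jw}+f_{wj}+f_{jk}=f_{ij}+f_{jk}=\delta .
  \]
  Otherwise it again has at most one nonzero term.
\end{itemize}
Hence $\theta\delta\le(n-1)\delta$, that is, $\theta\le n-1$.
\end{proof}

\begin{rem}
Only the vertices $w\in(N_i\cup N_j\cup N_k)\setminus\{j\}$ contribute to \eqref{sum}. So when $\pi(G)\neq\emptyset$, the same proof gives the local bound
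\[
  z^TL(G^2)z\le\Big(\max_{(i,j,k)}|N_i\cup N_j\cup N_k|\Big)\,z^TL(G)z ,
\]
where the maximum is over the induced paths $(i,j,k)$ of $G$.
\end{rem}

\end{document}
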